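\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{krule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\sffamily #1}\ }
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{Optimal Path Partitions Parameterized by\\ the Number of High-Degree Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path number of a graph, the subject of Gallai's conjecture, is the least number of paths that partition its edges. P\'eroche (\emph{Discrete Applied Mathematics} 1984) showed that computing it is NP-hard on graphs of maximum degree four.

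Masa\v{r}\'ik, W{\l}odarczyk and Y{\i}ld{\i}z (2026) proved that the problem is fixed-parameter tractable (FPT) in the number of \emph{edges} whose deletion leaves a subcubic graph. They asked whether it is FPT, or at least in XP, in the number of \emph{vertices} whose deletion does so. They also asked whether it is polynomial-time solvable when only one vertex has degree above three.

We answer both questions. The path number of an $n$-vertex graph with $s$ vertices of degree above three can be computed in time $f(s)\cdot n$. This answers the second question and strictly extends the edge-deletion result. The first question has a negative answer unless $\mathsf{P}=\mathsf{NP}$: the problem is NP-complete on graphs that become subcubic when eight vertices are deleted.
\end{abstract}

\section{Introduction}

A parameterized problem is \emph{fixed-parameter tractable} (FPT) if instances of size $n$ and parameter $k$ can be solved in time $f(k)n^{O(1)}$ for a computable function $f$. It is in XP if they can be solved in time $n^{f(k)}$; see~\cite{book} for background. When a hard problem is easy on some class of graphs, a natural parameter is the distance from the input to that class. Different measures of distance may then lead to very different answers. We study three such measures for the problem of partitioning a graph into paths.

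\myparagraph{Context and Related Work.}
The \emph{path number} $\pn(G)$ is the least number of paths whose edge sets partition $E(G)$. Gallai conjectured that $\pn(G)\le\lceil n/2\rceil$ for every connected graph on $n$ vertices. Lov\'asz~\cite{Lovasz} proved that $\lfloor n/2\rfloor$ parts suffice if cycles are allowed as well. Computing $\pn(G)$ is NP-hard already for maximum degree four~\cite{Peroche}.

Masa\v{r}\'ik, W{\l}odarczyk and Y{\i}ld{\i}z~\cite{MWY} showed that the problem is polynomial-time solvable on \emph{subcubic} graphs, that is, graphs of maximum degree at most three. Their main result is that it is FPT in the edge-deletion distance to a subcubic graph. This parameter is large as soon as a single vertex has large degree, and they closed their paper with the following questions~\cite[Section~9]{MWY}.
\begin{enumerate}
\item Is the problem FPT, or in XP, when parameterized by the vertex-deletion distance to a subcubic graph?
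\item Can $\pn(G)$ be computed in polynomial time if $G$ has only one vertex of degree above three?
\end{enumerate}

\myparagraph{Our Results and their Implications.}
We answer the second question for any number of high-degree vertices.

\begin{theorem}\label{thm:fpt}
There is a computable function $f$ with the following property. Given an $n$-vertex graph $G$ with $s$ vertices of degree at least four, we can compute $\pn(G)$ in time $f(s)\cdot n$, and an optimal path partition in time $f(s)\cdot n^{O(1)}$.
\end{theorem}

If deleting $k$ edges makes $G$ subcubic, then $s\le 2k$, while stars show that $k$ is not bounded by any function of $s$. So Theorem~\ref{thm:fpt} strictly extends the main result of~\cite{MWY}. By P\'eroche's theorem, ``four'' cannot be replaced by ``five'' unless $\mathsf P=\mathsf{NP}$.

\begin{corollary}
The path number of a graph with one vertex of degree above three can be computed in linear time.
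\end{corollary}

The vertex-deletion distance is at most $s$. It can be much smaller, because the neighbours of the deleted vertices may themselves have degree above three. This difference turns out to be decisive.

\begin{theorem}\label{thm:hard}
Deciding whether $\pn(G)\le t$ is NP-complete, even if we are given a set $S$ of eight vertices such that $G-S$ is subcubic and bipartite.
\end{theorem}

Thus the answer to the first question is negative, unless $\mathsf P=\mathsf{NP}$.

\myparagraph{An outline of the proof.}
Let $S$ be the set of vertices of degree at least four. We first show that a component of $G-S$ with many cycles or leaves has a core that can be deleted at a known cost. Once these cores are gone, all components have bounded treewidth.

Next, we cut the paths of a solution at $S$ into segments. An exchange argument gives an optimal solution in which each component contains only boundedly many segments that join two vertices of $S$ or avoid $S$. Every other segment has exactly one end in $S$.

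The main difficulty is to reassemble an unbounded number of segments into paths that do not meet themselves. We show that the possibility of doing so has a certificate involving boundedly many segments. This certificate can be checked one component at a time, and the rest is an integer program with boundedly many variables. Grouping components by type and solving such a program is a standard technique; see for example~\cite{FLMRS}.

For Theorem~\ref{thm:hard} we force every path through all eight vertices of $S$. A small non-Hamiltonian digraph then restricts the paths to three routes, which serve as the colours of an edge colouring.

\section{Definitions}

Graphs are finite and simple, and we discard isolated vertices. A member of a path partition has at least one edge. We write $P[x,y]$ for the subpath of $P$ between $x$ and $y$, and $+$ for concatenation. The number of vertices of odd degree in $G$ is $\odd(G)$. In a path partition, the number of paths ending at $v$ has the parity of $\deg(v)$, so $\pn(G)\ge\odd(G)/2$. Equality holds for forests. A \emph{theta graph} consists of three internally disjoint paths between two vertices. We study the following problem.

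\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Path Number}}\\
\textsl{Input:} & A graph $G$ and an integer $t$.\\
\textsl{Parameter:} & The number $s$ of vertices of degree at least four.\\
\textsl{Question:} & Is $\pn(G)\le t$?
\end{tabular}}
\end{center}

Until Section~\ref{sec:hard}, $S$ is the set of vertices of degree at least four, and we call these \emph{terminals}. We often use the following fact.
\begin{quote}
$(\ast)$ If two edge-disjoint paths share a non-terminal vertex, then it is an end of at least one of them.
\end{quote}

\begin{definition}
Let $C$ be a component of $G-S$. The \emph{piece} of $C$ is obtained from $C$ by attaching, for each edge $vu$ with $v\in V(C)$ and $u\in S$, a new leaf to $v$. This leaf is a \emph{port} labelled $u$. An edge between two terminals forms a piece by itself, with two ports.
\end{definition}

Pieces are connected and subcubic, and their edge sets partition $E(G)$. For a piece $X$, let $p(X)$ be its number of ports and $\ell(X)$ its number of \emph{true leaves}, that is, leaves other than ports. Put
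\[
\cyc(X)=|E(X)|-|V(X)|+1,\qquad \rho(X)=\cyc(X)+\ell(X).
\]
Summing $\deg(v)-2$ over $V(X)$ shows that $X$ has $p(X)+\ell(X)+2\cyc(X)-2$ vertices of degree three. Hence
\begin{equation}\label{eq:odd}
\text{$X$ has exactly $p(X)+2\rho(X)-2$ vertices of odd degree other than ports.}
\end{equation}

\begin{definition}
A \emph{segment} is a path of $G$ with no terminal in its interior. It is a \emph{link} if both its ends are terminals, a \emph{leg} if exactly one is, and \emph{free} otherwise. A \emph{segment system} is a partition of $E(G)$ into segments. In a segment system, a leg \emph{hits} every other segment that contains its non-terminal end.
\end{definition}

We identify a segment with the corresponding path in its piece. Cutting the paths of a path partition at the terminals gives a segment system, whose free segments are exactly the paths that avoid $S$. A leg hits at most two segments. By $(\ast)$, if two non-free segments share a non-terminal vertex, then one of them is a leg that hits the other.

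\section{Preliminary Results}

We begin with subcubic graphs. The lemma below, and the role of the cycles with a single vertex of degree three, belong to the subcubic case solved in~\cite{MWY}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:subcubic}
Let $K$ be a connected subcubic graph with at least one edge. Suppose that $K$ is not a theta graph and that each of its cycles contains at least two vertices of degree three. Then $\pn(K)=\odd(K)/2$.
\end{lemma}

\begin{proof}
As $K$ is not a cycle, it has odd vertices. By Euler's theorem, $E(K)$ splits into $\odd(K)/2$ trails such that each odd vertex is an end of exactly one trail. Call an odd vertex \emph{bad} if the trail ending there also passes through it. Since $K$ is subcubic, a trail with no bad end is a path. It therefore suffices to show that the number of bad vertices can be decreased while it is positive.

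Let $a$ be bad, and let $T$ be its trail, with other end $a'$. Then $T$ consists of a cycle $Z$ through $a$, followed by a trail $W$ from $a$ to $a'$.

Suppose first that $Z$ contains a vertex $b\notin\{a,a'\}$ of degree three. The third edge at $b$ is the last edge of a trail $Q\ne T$. Let $q$ be the other end of $Q$. Split $Z$ into two $a$--$b$ paths $Z_1,Z_2$ with $q\notin V(Z_1)$, and replace $Q,T$ by $Q+Z_1$ and $Z_2+W$. Now $a$ is not bad, and no vertex has become bad.

Otherwise the vertices of degree three on $Z$ are $a$ and $a'$. Then $T$ is a theta graph, and both $a$ and $a'$ are bad. Since $K\ne T$, some interior vertex $c$ of $W$ has degree three. Its third edge is the last edge of a trail $Q\neq T$. Split $Z$ into two $a$--$a'$ paths $Z_1,Z_2$, and replace $T,Q$ by $W[c,a]+Z_1$ and $Q+W[c,a']+Z_2$. Now none of $a,a',c$ is bad, and only the other end of $Q$ can have become bad.
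\end{proof}

The next lemma lets us trade a link for two legs.

\begin{lemma}\label{lem:exchange}
Let $P$ and $F$ be paths of a path partition. Suppose that $F$ is free and that one of its ends lies on a link of $P$. Then $P$ and $F$ can be replaced by two paths so that the number of links decreases.
\end{lemma}

\begin{proof}
Let $x$ be that end of $F$, and let $y$ be its other end. Split $P$ at $x$ into $P_1$ and $P_2$, with other ends $z_1$ and $z_2$. If $F-x$ avoids $P_i$ for some $i$, we use $P_i+F$ and $P_{3-i}$.

Otherwise $F-x$ meets $P$ at least twice. By $(\ast)$, it does so only in $\{y,z_1,z_2\}$. The first of these common vertices along $F$ is not $y$, so we may assume that it is $z_1$. If $y\notin V(P_1)$, we use
\[
P_1+F[z_1,y]\qquad\text{and}\qquad F[z_1,x]+P_2 .
\]
If $y\in V(P_1)$, then $z_2$ lies on $F$ strictly between $z_1$ and $y$, and we use
\[
P_1+F[z_1,z_2]\qquad\text{and}\qquad F[z_1,x]+P_2+F[z_2,y].
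\]
In each case we obtain two paths, each consisting of one $P_i$ and some edges of $F$. Their links are those of $P$, except for the link through $x$.
\end{proof}

\section{FPT algorithm for few high-degree vertices}

In this section we prove Theorem~\ref{thm:fpt}. We simplify the pieces, find an optimal solution with few links in each piece, and then show how to certify that segments can be assembled into paths.

\subsection{Bounding $\rho(X)$}

Let $X$ be a piece with $\rho(X)\ge3$. Its \emph{core} $K$ is obtained by repeatedly deleting vertices of degree one that are not true leaves of $X$. The core is connected and contains no port. It has the same cycles as $X$, and its leaves are the true leaves of $X$. In particular, it is neither a cycle nor a theta graph.

The edges of $X$ outside $K$ form trees. Each of these trees meets $K$ in a single vertex, its \emph{root}, which has degree two in $K$ and degree one in the tree. All other leaves of the tree are ports.

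A \emph{pan} is a cycle of $K$ with exactly one vertex of degree three in $K$, called its \emph{junction}. A pan is vertex-disjoint from every other cycle of $K$. It is \emph{bare} if it contains no root. Let $b(K)$ be the number of bare pans.

\begin{krule}\label{rule}
If a piece $X$ has $\rho(X)\ge3$, delete the edges of its core $K$ and decrease $t$ by $\odd(K)/2+b(K)$.
\end{krule}

\begin{lemma}\label{lem:rule}
Reduction Rule~\ref{rule} is valid. That is, the resulting graph $G'$ satisfies
\[
\pn(G)=\pn(G')+\odd(K)/2+b(K).
\]
\end{lemma}

\begin{proof}
Let $\PP$ be a path partition of $G$. Let $h$ be the number of its path ends outside $V(K)$, and let $r$ be the number of roots. Restricting $\PP$ to $G'$ gives a path partition with $h+r$ ends, so $h+r\ge2\pn(G')$.

The roots and the odd vertices of $K$ are distinct, and all have odd degree in $G$. They account for at least $r+\odd(K)$ ends of $\PP$. Moreover, some path ends at a non-junction vertex of each bare pan, since otherwise one path would contain the whole pan. That vertex has degree two in $G$, so two paths end there. Altogether,
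\[
2|\PP|\ge h+r+\odd(K)+2b(K)\ge2\pn(G')+\odd(K)+2b(K).
\]

For the converse, take an optimal path partition of $G'$. Each root is a leaf of $G'$, and so is an end of exactly one path. We treat each pan $Z$, with junction $j$, as follows.
\begin{itemize}
\item If $Z$ is bare, we take one edge of $Z$ at $j$ as a new path.
\item Otherwise we follow $Z$ from $j$ to the first root $v$, and append this arc to the path ending at $v$.
\end{itemize}
The arcs are pairwise vertex-disjoint, and each meets $G'$ only in its root. So the extended paths are still paths.

Let $K'$ consist of the edges of $K$ not yet used. In each pan, the degree of the junction has dropped from three to two, and one vertex has become a leaf. Thus $K'$ is connected and $\odd(K')=\odd(K)$. Every cycle of $K'$ contains at least two vertices of degree three. Also $K'$ is not a theta graph, since it either equals $K$ or has a leaf. Lemma~\ref{lem:subcubic} partitions $K'$ into $\odd(K)/2$ paths, as required.
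\end{proof}

The rule changes neither the terminals nor their degrees. Each piece that it creates is a tree with one true leaf. So the rule can be applied exhaustively in linear time, and \emph{from now on we assume that $\rho(X)\le2$ for every piece $X$}. Every piece is then a tree plus at most two edges, and has treewidth at most three.

\subsection{Bounding links and free segments}

A segment system is \emph{small} if every piece contains at most $10$ free segments and at most $11$ links.

\begin{lemma}\label{lem:small}
Some optimal path partition has a small segment system.
\end{lemma}

\begin{proof}
Among the optimal path partitions, choose one that minimizes, in this order, the number of links, the number of free paths, and the total number of edges in legs.

Fix a piece $X$. Call a free path in $X$ \emph{cyclic} if it shares at least two vertices with some leg. Together with that leg, a cyclic path $F$ contains a cycle of $X$. This cycle uses an edge of $F$ and no edge of any other free path. The cycles obtained in this way are linearly independent, so there are at most $\cyc(X)$ cyclic paths.

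We claim that if $F$ is free and not cyclic, then no end of $F$ lies on a non-free path. Suppose that an end $x$ of $F$ lies on a non-free path $P$.

\smallskip\noindent\textbf{Case 1} (\emph{$x$ lies on a link of $P$}). Lemma~\ref{lem:exchange} decreases the number of links, a contradiction.

\smallskip\noindent\textbf{Case 2} (\emph{$x$ is an interior vertex of a leg $L$ of $P$}). The path $F$ meets $L$ only in $x$. So we may transfer the part of $L$ beyond $x$ from $P$ to $F$. This preserves the numbers of links and free paths, and decreases the number of edges in legs. Again we have a contradiction.

\smallskip\noindent\textbf{Case 3} (\emph{$x$ is an end of $P$}). Cases 1 and 2 are excluded for both ends of $F$. So by $(\ast)$, every common vertex of $F$ and $P$ is an end of $P$. If $x$ is the only common vertex, then $P+F$ is a path, contrary to optimality. Otherwise the other end $z$ of $P$ lies on $F$. Choose a terminal $u$ on $P$, and replace $P,F$ by $P[u,x]+F$ and $P[u,z]$. This preserves the links and removes a free path, a contradiction. The claim follows.

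\smallskip
Let $\Phi$ be the union of the free paths in $X$. By optimality, their number is $\pn(\Phi)$. By the claim, a leaf of $\Phi$ is either a true leaf or an end of a cyclic path. So $\Phi$ has $n_1\le\ell(X)+2\cyc(X)$ leaves.

Let $c\le\cyc(X)$ be the dimension of the cycle space of $\Phi$. Then $\Phi$ has at most $n_1+2c$ vertices of degree three. Deleting $c$ suitable edges leaves a forest with at most $2n_1+4c$ odd vertices. Using each deleted edge as a path, we get
\[
\pn(\Phi)\le n_1+3c\le\ell(X)+5\cyc(X)\le10 .
\]

Finally, let $X$ contain $\alpha$ links, $\beta$ legs and $\gamma\le10$ free segments. Then $p(X)=2\alpha+\beta$, and these segments have $\beta+2\gamma$ ends at vertices other than ports. By~\eqref{eq:odd}, $\beta+2\gamma\ge p(X)-2$. Hence $\alpha\le\gamma+1\le11$.
\end{proof}

\subsection{Assembling segments}

A \emph{shape} is a sequence $u_1,\dots,u_r$ of $r\ge1$ distinct terminals together with a nonempty set of \emph{slots}. There is a link slot between $u_i$ and $u_{i+1}$ for each $i<r$. In addition, there may be an initial leg slot at $u_1$, and there may be a final leg slot at $u_r$. Let $N$ be the number of shapes. It depends only on $s$.

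A \emph{chain} of shape $\tau$ fills the slots of $\tau$ with distinct segments that have the prescribed terminal ends. A chain is \emph{clean} if no two of its segments share a non-terminal vertex. A clean chain forms a path. Conversely, once we fix a direction on a non-free path, it is a clean chain of some shape. Put
\[
M=s+6,\qquad q=36N^2M .
\]

The first lemma says that a few well-separated legs are enough to make any number of chains clean.

\begin{lemma}\label{lem:clean}
In a segment system, consider $m$ chains of the same shape $\tau$, no two of which share a segment. Suppose that some legs are marked so that
\begin{enumerate}
\item for each leg slot of $\tau$, at least $M$ of the $m$ legs filling it are marked; and
\item each segment of these chains is hit by at most one marked leg.
\end{enumerate}
Then these segments can be regrouped into $m$ clean chains of shape $\tau$.
\end{lemma}

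\begin{proof}
Keep the links of each chain together as a \emph{unit}, which may be empty. Distinct links share no non-terminal vertex, so the units are clean. We refill the leg slots one at a time, adding one leg to each unit in each round.

In a given round we have $m$ legs and $m$ clean units. Each unit has at most $s$ segments, at most one of which is a leg. A leg and a unit \emph{conflict} if they share a non-terminal vertex. We need a perfect matching of non-conflicting pairs.

If there is none, Hall's theorem gives a nonempty set $A$ of legs and a nonempty set $B$ of units such that $|A|+|B|\ge m+1$ and all pairs in $A\times B$ conflict. In each such pair, the leg hits a segment of the unit, or the leg of the unit hits it. Every leg hits at most two segments, so
\[
|A||B|\le2|A|+2|B| .
\]
It follows that $|A|\le4$ or $|B|\le4$.

If $|B|\le4$, then $|A|\ge m-3$. A unit in $B$ therefore conflicts with at least $M-3=s+3$ marked legs of this round. But the unit is hit by at most $s$ marked legs, and it hits at most two legs. This is a contradiction.

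If $|A|\le4$, then $|B|\ge m-3$. At least $M$ units contain no unmarked leg: this is clear in the first round, and follows from the first hypothesis in the second. A leg in $A$ conflicts with at least $M-3\ge4$ of these units. But it hits at most two of them and is hit by at most one marked leg. This is again a contradiction.
\end{proof}

The second lemma shows that such marked legs always exist, once boundedly many paths are set aside.

\begin{lemma}\label{lem:mark}
Let $\PP$ be a path partition, with a fixed shape for each non-free path. We can declare at most $q$ non-free paths \emph{special}, call the other non-free paths \emph{ordinary}, and mark some legs of ordinary paths, so that the following hold.
\begin{enumerate}
\item If some ordinary path has shape $\tau$, then for each leg slot of $\tau$, exactly $M$ of the legs filling it in ordinary paths are marked.
\item Each segment of an ordinary path is hit by at most one marked leg.
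\end{enumerate}
\end{lemma}

\begin{proof}
Start with no special paths. Go through the leg slots of the shapes of the ordinary paths, and greedily mark $M$ legs of ordinary paths in each, subject to the second condition. At most $2NM$ legs are marked at any time.

Suppose that the procedure gets stuck at a slot $\sigma$. Then every unmarked leg filling $\sigma$ in an ordinary path hits a segment of an ordinary path that is already hit by a marked leg. Declare special every ordinary path that contains a marked leg, or a segment hit by a marked leg. This creates at most $6NM$ special paths. Erase all marks and start again.

Consider a leg that fills $\sigma$ in a path that is still ordinary. It now hits strictly fewer segments of ordinary paths than before. Initially it hit at most two. So after the procedure has been stuck at $\sigma$ three times, no ordinary path has the shape of $\sigma$, and $\sigma$ is never considered again. There are at most $2N$ leg slots in total. Hence there are at most $6N$ restarts, and at most $36N^2M$ special paths.
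\end{proof}

\subsection{Combined algorithm}

A \emph{plan} consists of a list $\tau_1,\dots,\tau_k$ of $k\le q$ shapes and a set $\cA$ of shapes. The number of plans is bounded by a computable function of $s$. For a shape $\tau$, let $a_\tau(u,v)$ be its number of link slots between $u$ and $v$, and let $a_\tau(u)$ be its number of leg slots at $u$.

\begin{definition}
A \emph{certificate} for a plan consists of the following.
\begin{enumerate}
\item[(C1)] A small segment system.
\item[(C2)] Clean chains of shapes $\tau_1,\dots,\tau_k$, no two of which share a segment. Their segments are \emph{special}, and all other non-free segments are \emph{ordinary}.
\item[(C3)] A set of marked ordinary legs, exactly $M\sum_{\tau\in\cA}a_\tau(u)$ of them at each terminal $u$, such that each ordinary segment is hit by at most one marked leg.
\item[(C4)] Integers $x_\tau\ge0$ for $\tau\in\cA$, with $x_\tau\ge M$ whenever $\tau$ has a leg slot. For all distinct terminals $u,v$, there must be exactly $\sum_\tau x_\tau a_\tau(u,v)$ ordinary links between $u$ and $v$, and exactly $\sum_\tau x_\tau a_\tau(u)$ ordinary legs at $u$.
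\end{enumerate}
Its \emph{cost} is $k+\sum_{\tau\in\cA}x_\tau$ plus the number of free segments.
\end{definition}

\begin{lemma}\label{lem:cert}
The minimum cost of a certificate, over all plans, equals $\pn(G)$.
\end{lemma}

\begin{proof}
Take the path partition from Lemma~\ref{lem:small} and apply Lemma~\ref{lem:mark} to it. List the shapes of the special paths, let $\cA$ be the set of shapes of ordinary paths, and let $x_\tau$ count the ordinary paths of shape $\tau$. This gives a certificate of cost $\pn(G)$.

Conversely, take any certificate. By (C3) and (C4), we can distribute the ordinary segments among $x_\tau$ chains of each shape $\tau\in\cA$ so that every leg slot of every such shape receives $M$ marked legs. Applying Lemma~\ref{lem:clean} to each shape makes all these chains clean. Together with the special chains and the free segments, they form a path partition whose size is the cost of the certificate.
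\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Apply Reduction Rule~\ref{rule} exhaustively. By Lemma~\ref{lem:cert}, it remains to find the minimum cost of a certificate for each plan. Fix a plan.

The \emph{profile} of a piece $X$ in a certificate records
\begin{itemize}
\item which slots of $\tau_1,\dots,\tau_k$ are filled by segments in $X$;
\item the number of marked legs in $X$ at each terminal;
\item the number of ordinary links in $X$ between each pair of terminals; and
\item the number of free segments in $X$.
\end{itemize}
By (C1) and (C3), the number of possible profiles is bounded in terms of $s$.

Call a profile \emph{feasible} for $X$ if $X$ has a partition into paths, with special and marked paths chosen as the profile prescribes, that satisfies the following local conditions:
\begin{itemize}
\item no path joins two ports with the same label, and the bounds in (C1) hold;
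\item the special paths are distinct and have the ports required by their slots;
\item special paths belonging to the same chain are vertex-disjoint; and
\item each ordinary path is hit by at most one marked leg.
\end{itemize}
Segments in different pieces share no non-terminal vertex. So realizations of feasible profiles, one for each piece, satisfy (C1)--(C3) together exactly when every special slot is filled once and the numbers of marked legs have the correct sums.

Feasibility can be expressed in monadic second-order logic with edge-set quantifiers, by a formula that depends only on $s$, the plan and the profile. To see this, note that in a path partition of a subcubic graph, the two ends of a path lie on at most four other paths. By $(\ast)$, the intersection graph of the paths is therefore $8$-degenerate, and so it is $9$-colourable. Hence the path partitions of $X$ are exactly the sets of monochromatic components of those $9$-colourings of $E(X)$ in which every monochromatic component is a path. The special paths, marked legs, ordinary links and free segments are bounded in number. They can be named by set variables, and the conditions above are then directly expressible.

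Pieces have treewidth at most three. So Courcelle's theorem~\cite{Courcelle,ALS}, together with Bodlaender's algorithm~\cite{Bodlaender}, determines the set of feasible profiles of every piece in total time $g(s)\cdot n$, for a computable function $g$.

For each set $\Gamma$ of profiles, let $n_\Gamma$ be the number of pieces whose set of feasible profiles is $\Gamma$. We form an integer program with the variables $x_\tau$ and with nonnegative variables $y_{\Gamma,\varphi}$ for $\varphi\in\Gamma$. The variable $y_{\Gamma,\varphi}$ counts the pieces of class $\Gamma$ that use profile $\varphi$, so we require
\[
\sum_{\varphi\in\Gamma}y_{\Gamma,\varphi}=n_\Gamma .
\]
The two global conditions on special slots and marked legs are linear equations. So is the condition on links in (C4). The number of ordinary legs at $u$ equals $\deg(u)$, minus the number of special slots with an end at $u$, minus the number of ordinary links at $u$. Hence the condition on legs is linear too, and so is the cost.

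The numbers of variables and constraints are bounded in terms of $s$, and all data have absolute value at most $n$ times a function of $s$. Lenstra's algorithm~\cite{Lenstra} and binary search solve the program in time $g'(s)(\log n)^{O(1)}$, for a computable function $g'$. This proves the bound for computing $\pn(G)$.

To construct an optimal partition, we extract realizations of the chosen profiles from the dynamic programs. We then find the matchings in Lemma~\ref{lem:clean}, and restore the cores as in Lemmas~\ref{lem:subcubic} and~\ref{lem:rule}. All of this takes time $f(s)n^{O(1)}$.
\end{proof}

\section{Hardness for vertex-deletion distance eight}\label{sec:hard}

We reduce from the extension of partial edge colourings.

\begin{proposition}[Fiala~\cite{Fiala}]\label{prop:fiala}
Given a cubic bipartite graph in which some edges are properly coloured with colours from $\{1,2,3\}$, it is NP-complete to decide whether the colouring extends to a proper $3$-edge-colouring.
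\end{proposition}

Take such an instance and delete its coloured edges. Let $H$ be the remaining graph, with sides $X$ and $Y$. For each vertex $v$, let $L(v)$ be the set of colours not used on the deleted edges at $v$, so that $|L(v)|=\deg_H(v)$. The question is whether $H$ has an edge colouring in which each vertex $v$ sees every colour of $L(v)$ exactly once. We call such a colouring \emph{good}.

The original graph has sides of equal size, and its edges of colour $c$ form a matching. So $c$ occurs in the same number $t_c$ of lists on each side. Put
\[
t=t_1+t_2+t_3=|E(H)| .
\]
We may assume that $t\ge1$.

\subsection{The construction}

Consider the three \emph{routes}
\[
R_1=(1,2,3,4),\qquad R_2=(2,1,4,3),\qquad R_3=(3,4,2,1).
\]
Route $R_c$ starts at $c$. Write $e(c)$ for its last vertex, so that $e(1)=4$, $e(2)=3$ and $e(3)=1$. Let $D$ be the digraph on $\{1,2,3,4\}$ that is the union of these three directed paths.

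\begin{lemma}\label{lem:digraph}
The Hamiltonian paths of $D$ that start in $\{1,2,3\}$ are $R_1$, $R_2$, $R_3$ and $(1,4,2,3)$. Moreover, $D$ has no Hamiltonian cycle.
\end{lemma}

\begin{proof}
The out-neighbourhoods of $1,2,3,4$ are $\{2,4\}$, $\{1,3\}$, $\{4\}$ and $\{2,3\}$, respectively. The list follows by inspection. The two Hamiltonian paths starting at $1$ end at $4$ and at $3$, and neither of these has an arc to $1$.
\end{proof}

As in the usual reduction from directed to undirected Hamiltonicity, we split each vertex $i$ of $D$ into $i^-$ and $i^+$. Let $S$ be the resulting set of eight vertices. A \emph{bundle} of size $m$ between two vertices consists of $m$ paths of length two joining them, with new middle vertices. We build $G$ from $H$ and $S$ as follows.
\begin{enumerate}
\item Attach $t$ new leaves to $1^-$ and $t$ new leaves to $1^+$.
\item For $i\in\{2,3,4\}$, add a bundle of size $t$ between $i^-$ and $i^+$.
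\item For each arc $ij$ of $D$, add an \emph{arc bundle} between $i^+$ and $j^-$. Its size is the sum of $t_c$ over the routes $R_c$ that use $ij$.
\item Join each $x\in X$ to $c^-$ for every $c\in L(x)$. Join each $y\in Y$ to $e(c)^+$ for every $c\in L(y)$.
\end{enumerate}

The graph $G-S$ consists of $H$ and isolated vertices, so it is subcubic and bipartite. Each route visits every vertex of $D$, so every vertex of $S$ has degree $2t$. A vertex $v$ of $H$ has degree $2\deg_H(v)$. Thus the only odd vertices of $G$ are the $2t$ new leaves.

\subsection{Correctness}

\begin{lemma}\label{lem:reduction}
We have $\pn(G)\le t$ if and only if $H$ has a good colouring.
\end{lemma}

\begin{proof}
Suppose that $H$ has a good colouring. Consider an edge $xy$ of colour $c$, with $x\in X$ and $y\in Y$, and write $R_c=(i_1,i_2,i_3,i_4)$. Form the cyclic sequence
\[
i_1^-,\ i_1^+,\ i_2^-,\ i_2^+,\ i_3^-,\ i_3^+,\ i_4^-,\ i_4^+,\ y,\ x .
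\]
Open it between $1^-$ and $1^+$, and append a leaf at each end. Realize each remaining step between two vertices of $S$ by a member of the corresponding bundle. There are $t_c$ edges of colour $c$, so we can use every leaf and every bundle member exactly once. Since the colouring is good, every edge between $S$ and $H$ is also used exactly once. This partitions $G$ into $t$ paths.

Conversely, let $\PP$ be a partition of $G$ into at most $t$ paths. There are $2t$ leaves, so $|\PP|=t$ and all path ends are leaves. Each vertex of $S$ has degree $2t$, and therefore lies on all $t$ paths.

No path contains two leaves adjacent to $1^-$, since it would then miss the rest of $S$. The same holds for $1^+$. So each path has one leaf of each kind. A path contains at most one member of any bundle, and cannot end inside a bundle. Hence each path contains exactly one member of the bundle between $i^-$ and $i^+$, for each $i\in\{2,3,4\}$.

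Close each path into a cycle by replacing its two leaves with an edge $1^-1^+$. In the cyclic order that this gives on $S$, the vertices $i^-$ and $i^+$ are consecutive for every $i$. Each of the four remaining steps is either a member of an arc bundle, or a \emph{detour} whose interior lies in $H$. Exactly $2t$ edges join $S$ to $H$, so there are $t$ detours in total.

Every arc bundle joins a vertex $i^+$ to a vertex $j^-$. So a cycle with no detour would give a directed Hamiltonian cycle of $D$, contrary to Lemma~\ref{lem:digraph}. It follows that each of the $t$ cycles has exactly one detour. Removing this detour leaves a directed Hamiltonian path of $D$, from some $i$ to some $j$, where the detour joins $i^-$ and $j^+$. As $4^-$ has no neighbour in $H$, this path is one of the four in Lemma~\ref{lem:digraph}.

The vertex $4^+$ has $t_1$ neighbours in $H$, and only $R_1$ ends at $4$. So $R_1$ occurs exactly $t_1$ times. These occurrences use all $t_1$ edges between $1^-$ and $H$, and hence $(1,4,2,3)$ does not occur. Every detour therefore joins $c^-$ to $e(c)^+$ for some colour $c$.

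Such a detour enters $H$ in $X$ and leaves it from $Y$, so it contains an edge of $H$. There are $t=|E(H)|$ detours, so each contains exactly one edge of $H$. Give this edge colour $c$. Each edge between $S$ and $H$ lies in exactly one detour, so every vertex $v$ of $H$ sees each colour of $L(v)$ exactly once.
\end{proof}

The problem is clearly in NP, and $G$ can be constructed in polynomial time. Theorem~\ref{thm:hard} now follows from Proposition~\ref{prop:fiala} and Lemma~\ref{lem:reduction}.

The same reduction applies to partitions into paths and cycles. Indeed, the $2t$ leaves of $G$ already require $t$ paths, so a partition into at most $t$ parts contains no cycle.

\section{Conclusion}

We have compared three ways of measuring how far a graph is from being subcubic. The path number is FPT in the number of vertices of degree above three, and hence also in the edge-deletion distance. It is NP-hard already at vertex-deletion distance eight.

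We have not determined the smallest vertex-deletion distance at which hardness appears. In particular, Theorem~\ref{thm:fpt} does not cover all graphs $G$ with a vertex $v$ such that $G-v$ is subcubic, since many neighbours of $v$ may have degree four. The function $f$ in that theorem is large, and it would be interesting to know whether the problem has a polynomial kernel in $s$. A further question from~\cite{MWY} also remains open: the complexity of partitioning a graph on $2n$ vertices into $n-k$ paths and cycles, parameterized by $k$.

\begin{thebibliography}{10}

\bibitem{ALS}
S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs.
\emph{Journal of Algorithms}, 12(2):308--340, 1991.

\bibitem{Bodlaender}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing}, 25(6):1305--1317, 1996.

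\bibitem{Courcelle}
B.~Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\emph{Information and Computation}, 85(1):12--75, 1990.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FLMRS}
M.~R. Fellows, D.~Lokshtanov, N.~Misra, F.~A. Rosamond, and S.~Saurabh.
Graph layout problems parameterized by vertex cover.
In \emph{ISAAC 2008}, pages 294--305. Springer, 2008.

\bibitem{Fiala}
J.~Fiala.
NP completeness of the edge precoloring extension problem on bipartite graphs.
\emph{Journal of Graph Theory}, 43(2):156--160, 2003.

\bibitem{Lenstra}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research}, 8(4):538--548, 1983.

\bibitem{Lovasz}
L.~Lov\'asz.
On covering of graphs.
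In \emph{Theory of Graphs (Proc.\ Colloq., Tihany, 1966)}, pages 231--236. Academic Press, 1968.

\bibitem{MWY}
T.~Masa\v{r}\'ik, M.~W{\l}odarczyk, and M.~A. Y{\i}ld{\i}z.
Optimal path partitions in subcubic and almost-subcubic graphs.
arXiv:2602.12925, 2026.

\bibitem{Peroche}
B.~P\'eroche.
NP-completeness of some problems of partitioning and covering in graphs.
\emph{Discrete Applied Mathematics}, 8(2):195--208, 1984.

\end{thebibliography}

\end{document}
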